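\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\QA}{\boldsymbol{Q}_{\mathrm{at}}}
\newcommand{\Ln}{\mathrm{Ln}\,}
\newcommand{\Arg}{\mathrm{Arg}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Spectral representations for probability laws with atoms\\ and a general criterion of quasi-infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all quasi-infinitely divisible laws on $\R^d$ that have an atom, with no assumption on their continuous part. They are exactly the laws that are invertible under convolution, and their characteristic functions have a L\'evy--Khinchine type representation with a finite signed measure and finitely many integer indices. Separation of the characteristic function from zero, which is the criterion for discrete laws, turns out to be insufficient. We also prove a criterion of quasi-infinite divisibility that is valid for every law on $\R^d$, and we obtain limit and compactness theorems for convergence in variation.
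\end{abstract}

\section{Introduction}

The subject of this paper is the question of which probability laws have a L\'evy--Khinchine type representation with a signed spectral measure.

Let $F$ be a law, i.e.\ a probability measure, on $\R^d$, and let
\[
f(t):=\int_{\R^d}e^{i\la t,x\ra}F(dx),\quad t\in\R^d,
\]
be its characteristic function. The law $F$ is \textit{quasi-infinitely divisible} if $F*F_2=F_1$ for some infinitely divisible laws $F_1$ and $F_2$. We write $\Q$ for the class of such laws. By \cite[Theorem 2.2]{BKL}, $F\in\Q$ if and only if
\begin{equation}\label{LK}
f(t)=\exp\biggl\{i\la b,t\ra-\frac{\la t,At\ra}{2}+\int_{\R^d\setminus\{0\}}\bigl(e^{i\la t,u\ra}-1-i\la t,u\ra\mathbf 1_{\{|u|\leqslant1\}}\bigr)\,\nu(du)\biggr\},\quad t\in\R^d.
\end{equation}
Here $b\in\R^d$, $A$ is a real symmetric matrix, and $\nu$ is a real measure, of finite variation outside each neighbourhood of the origin, with $\int\min\{1,|u|^2\}\,|\nu|(du)<\infty$. The triplet $(b,A,\nu)$ is unique, and $A$ is automatically non-negative definite.

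The systematic study of $\Q$ began with the paper \cite{LPS} of Lindner, Pan and Sato, who proved that a law on $\Z$ belongs to $\Q$ if and only if $f$ has no zeroes. Alexeev and Khartov passed to arbitrary discrete laws by means of the condition
$$
\inf_{t}|f(t)|>0.\eqno{(S)}
$$

\begin{Theorem}[\cite{AK}]\label{th_AK}
Let $F$ be a discrete law on $\R$ that satisfies $(S)$, and let $H$ be the additive group generated by its atoms. Then
\[
f(t)=\exp\biggl\{it\gamma+\sum_{u\in H\setminus\{0\}}\lambda_u(e^{itu}-1)\biggr\},\quad t\in\R,
\]
where $\gamma\in H$ and the real numbers $\lambda_u$ are absolutely summable.
\end{Theorem}

Condition $(S)$ was later shown to be necessary and sufficient for $F\in\Q$ in several classes of laws with atoms. These are the discrete laws on $\R$ (\cite{KhDiscrete}) and on $\R^d$ (\cite{AKMult}), and the laws on $\R$ without continuous singular part (Berger and Kutlu \cite{BK}, following \cite{Berger}). Khartov \cite{KhSing} admitted a \textit{dominated} singular part. Namely, suppose that the mass of the continuous singular part of $F$ is less than the infimum of the modulus of the Fourier transform of the (unnormalized) discrete part. Then $F\in\Q$ if and only if $f$ has no zeroes, and this is equivalent to $(S)$.

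For laws with an unrestricted singular part two implications are known:
\begin{equation}\label{chain}
F\text{ is invertible under convolution}\ \Longrightarrow\ F\in\Q\text{ and $F$ has an atom}\ \Longrightarrow\ (S).
\end{equation}
The first follows from Taylor's description of invertible measures \cite{Taylor}, which was extended to $\R^d$ by Berger and Lindner \cite{BL}. The second was proved for $d=1$ by Khartov \cite{KhNec} as a step towards a criterion for all laws with atoms.

Here we find that criterion. In Section 2 we show that the first implication in \eqref{chain} is an equivalence in every dimension, which extends Theorem \ref{th_AK} to all quasi-infinitely divisible laws with an atom. In Section 3 we show that the second implication cannot be reversed, even if $f\geqslant1/2$ everywhere. In Section 4 we drop the assumption of an atom and characterize the whole class $\Q$. (General criteria of another kind, for $d=1$ and in terms of the logarithm of $f$, are given in \cite{KhGen}.) Section 5 extends the limit and compactness theorems of \cite{AK}.

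Our main tool is the quotient $f(t+h)f(t-h)/f(t)^2$. Khartov derived $(S)$ in \cite{KhDiscrete} and \cite{KhNec} from its boundedness. We use instead the fact that it is the Fourier transform of an invertible measure.

\section{Representation theorem}

Let $\M$ be the Banach algebra of complex Borel measures on $\R^d$, with convolution, the total variation norm $\|\cdot\|$ and the unit $\delta_0$. The Fourier transform of $G\in\M$ is denoted by $\widehat G$, so that $f=\widehat F$. The invertible elements of $\M$ form an open set. If $\|G-\delta_0\|=\rho<1$, then the logarithmic series defines $\log G\in\M$ with $\exp(\log G)=G$ and $\|\log G\|\leqslant-\ln(1-\rho)$. For $h\in\R^d$ we put
\[
G^{(h)}(dx):=e^{i\la h,x\ra}G(dx),\quad\text{so that}\quad \widehat{G^{(h)}}(t)=\widehat G(t+h).
\]
The map $G\mapsto G^{(h)}$ is an automorphism of $\M$, and $h\mapsto G^{(h)}$ is continuous in norm.

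For a function $\varphi$ on $\R^d$ and a trigonometric polynomial $P(x)=\sum_{k=1}^nc_ke^{i\la t_k,x\ra}$ with arbitrary frequencies $t_k\in\R^d$, we define
\[
T_\varphi P(x):=\sum_{k=1}^nc_k\varphi(t_k)e^{i\la t_k,x\ra},\qquad \|P\|_\infty:=\sup_{x\in\R^d}|P(x)|.
\]
Thus $T_fP(x)=\E P(x+\xi)$, where $\xi$ has the law $F$. The condition that replaces $(S)$ is
$$
\text{\textit{there is $\mu>0$ such that}}\quad\|T_fP\|_\infty\geqslant\mu\|P\|_\infty\quad\text{\textit{for all $P$.}}\eqno{(S^*)}
$$
Restricted to polynomials with one term, it becomes $(S)$.

Finally, we fix a set $\Theta$ of unit vectors that contains exactly one vector from each pair $\pm\theta$. An \textit{index} is a family $m=(m_\theta)_{\theta\in\Theta}$ of integers, only finitely many of which are non-zero. For $d=1$ it is a single integer.

\begin{Theorem}\label{th_Repr}
For a law $F$ on $\R^d$ the following statements are equivalent:
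\begin{itemize}
\item[$(i)$] $F\in\Q$ and $F$ has an atom;
\item[$(ii)$] $f$ satisfies $(S^*)$;
\item[$(iii)$] $F$ is invertible in $\M$;
\item[$(iv)$] for some $\gamma\in\R^d$, some index $m$ and some finite real measure $\lambda$ on $\R^d\setminus\{0\}$,
\begin{equation}\label{repr}
f(t)=\exp\biggl\{i\la\gamma,t\ra+2i\sum_{\theta\in\Theta}m_\theta\arctan\la\theta,t\ra+\int\bigl(e^{i\la t,u\ra}-1\bigr)\lambda(du)\biggr\},\quad t\in\R^d;
\end{equation}
\item[$(v)$] $F*G$ is a compound Poisson law for some law $G$;
\item[$(vi)$] all laws that are close enough to $F$ in variation belong to $\Q$.
\end{itemize}
The parameters $(\gamma,m,\lambda)$ are unique. If $F$ is concentrated on a Borel subgroup $H$ of $\R^d$, then $\gamma\in H$, $\lambda$ is concentrated on $H$, and $\R\theta\subset H$ whenever $m_\theta\ne0$.
\end{Theorem}

The essential new implication is $(i)\Rightarrow(iii)$. The equivalence of $(iii)$ and $(iv)$ is due to Taylor and to Berger and Lindner, and that of $(ii)$ and $(iii)$ is classical.

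Let us first discuss some consequences. For discrete laws, $(S)$ implies $(iii)$ by Wiener's lemma for almost periodic functions (see \cite{GRS}). A countable group contains no line, so \eqref{repr} then reduces to the formula of Theorem \ref{th_AK}.

Let $\Pi_\theta$ be the image of the signed measure $s^{-1}e^{-|s|}ds$ under the map $s\mapsto s\theta$. Since
\[
2i\arctan\la\theta,t\ra=\int\bigl(e^{i\la t,u\ra}-1\bigr)\Pi_\theta(du),
\]
formula \eqref{repr} is the special case of \eqref{LK} in which
\begin{equation}\label{nu}
A=0,\qquad\nu=\lambda+\sum_{\theta\in\Theta}m_\theta\Pi_\theta.
\end{equation}
So Theorem \ref{th_Repr} decides the continuity of any law from $\Q$ in terms of its triplet.

\begin{Remark}
A law from $\Q$ has an atom if and only if $A=0$ and $\nu-\sum_\theta m_\theta\Pi_\theta$ has finite variation for some index $m$.
\end{Remark}

Open Question 7.2 of \cite{LPS} asks whether, as for infinitely divisible laws, continuity is equivalent to ``$A\ne0$ or $|\nu|$ is infinite''. Berger \cite{Berger} gave a counterexample with $m\ne0$. We now see that non-zero indices are the only source of counterexamples.

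Next, a factor of an invertible measure is invertible. Hence Open Question 8.4 of \cite{LPS} has a positive answer for all laws with atoms (special cases are in \cite{BK} and \cite{KhSing}).

\begin{Remark}
If $F_1$ and $F_2$ are laws and $F_1*F_2\in\Q$ has an atom, then $F_1,F_2\in\Q$.
\end{Remark}

We turn to the proof, for which we quote the following result. Let $\sigma_\theta$ be the image of $2e^{-s}\mathbf 1_{\{s>0\}}ds-\delta_0$ under $s\mapsto s\theta$. Then $\widehat\sigma_\theta(t)=\exp\{2i\arctan\la\theta,t\ra\}$ and $\sigma_\theta*\sigma_{-\theta}=\delta_0$. For an index $m$, let $\sigma^m$ be the convolution of the powers $\sigma_\theta^{*m_\theta}$, $\theta\in\Theta$.

\begin{Theorem}[\cite{Taylor} for $d=1$; {\cite[Theorem 2.1, Corollary 2.2]{BL}}]\label{th_Taylor}
A measure $G\in\M$ is invertible if and only if $G=\delta_\gamma*\sigma^m*\exp L$ for some $\gamma\in\R^d$, some index $m$ and some $L\in\M$. If $G$ is real and $G(\R^d)=1$, then $L$ can be taken real, with $L(\R^d)=0$.
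\end{Theorem}

The first two lemmas below are standard facts in the form that we need. The third is the key step.

\begin{Lemma}\label{lm_div}
Let $\varphi$ and $\chi$ be continuous functions on $\R^d$, where $\chi$ has no zeroes. Then $\varphi/\chi=\widehat G$ for some $G\in\M$ with $\|G\|\leqslant c$ if and only if $\|T_\varphi P\|_\infty\leqslant c\|T_\chi P\|_\infty$ for all $P$.
\end{Lemma}

\noindent\textbf{Proof.} The operator $T_\chi$ is a bijection of the space of trigonometric polynomials, and all the operators commute with translations. So the inequality means that $|T_{\varphi/\chi}P(0)|\leqslant c\|P\|_\infty$ for all $P$. This is the Bochner--Schoenberg--Eberlein criterion for a continuous function to be the transform of a measure of norm at most $c$ (see \cite[Theorem 1.9.1]{Rudin}).\quad$\Box$

\begin{Lemma}\label{lm_index}
In Theorem \ref{th_Taylor}, $\gamma$ and $m=m(G)$ are determined by $G$. For invertible measures, $m(G_1*G_2)=m(G_1)+m(G_2)$ and $m(G^{(h)})=m(G)$.
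\end{Lemma}

\noindent\textbf{Proof.} For the uniqueness it is enough to consider the equation $\delta_\gamma*\sigma^m=\exp L$. By continuity it gives
\[
i\la\gamma,t\ra+2i\sum_\theta m_\theta\arctan\la\theta,t\ra=\widehat L(t)+\mathrm{const}.
\]
The right-hand side is bounded, so $\gamma=0$. For $v\in\R^d$, both means $\tau^{-1}\int_0^\tau\widehat L(\pm sv)\,ds$ tend to $L(v^\perp)$ as $\tau\to\infty$. Therefore $\sum_\theta m_\theta\,\sgn\la\theta,v\ra=0$ for every $v$. Given $\theta$, take $v_0\perp\theta$ that is not orthogonal to any other $\theta'$ with $m_{\theta'}\ne0$. Comparing $v=v_0+\e\theta$ with $v=v_0-\e\theta$ for small $\e>0$, we get $m_\theta=0$.

Additivity is now obvious. Every measure near $\delta_0$ is an exponential, so $m$ is locally constant. Hence it is constant along the path $s\mapsto G^{(sh)}$.\quad$\Box$

\begin{Lemma}\label{lm_key}
Let $G\in\M$ have an atom. Suppose that for every $h\in\R^d$ there is $D_h\in\M$ with $G*G=G^{(h)}*G^{(-h)}*D_h$. Then $G$ is invertible.
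\end{Lemma}

\noindent\textbf{Proof.} Let $J:=G*\M$ be the ideal generated by $G$. Multiplying the assumed identity by $e^{i\la h,x\ra}$, we obtain
\begin{equation}\label{square}
G^{(h)}*G^{(h)}=G^{(2h)}*G*D_h^{(h)}\in J,\quad h\in\R^d.
\end{equation}
Let $G(\{a\})=p\ne0$. By dominated convergence, the measure
\[
\frac1{(2\tau)^d}\int_{[-\tau,\tau]^d}e^{-i\la h,a\ra}G^{(h)}\,dh=\prod_{j=1}^d\frac{\sin(\tau(x_j-a_j))}{\tau(x_j-a_j)}\;G(dx)
\]
tends to $p\delta_a$ in norm as $\tau\to\infty$. The integrand on the left is norm-continuous in $h$. So some Riemann sum $B=\sum_{k=1}^nc_kG^{(h_k)}$ satisfies $\|B-p\delta_a\|<|p|$, and this $B$ is invertible. In the expansion of $B^{*(n+1)}$, each term contains some factor $G^{(h_k)}$ at least twice. By \eqref{square}, $B^{*(n+1)}\in J$. Thus $J$ contains an invertible element, and so $\delta_0\in J$.\quad$\Box$\\

\noindent\textbf{Proof of Theorem \ref{th_Repr}.} Here and below we write
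\[
\Delta_h^2\varphi(t):=\varphi(t+h)+\varphi(t-h)-2\varphi(t),\qquad w_h(u):=2\cos\la h,u\ra-2.
\]

1. We prove $(i)\Rightarrow(iii)$. Let $F\in\Q$, and let $\psi$ be the exponent in \eqref{LK}. Then $\Delta_h^2\psi=\widehat L_h$, where
\begin{equation}\label{Lh}
L_h:=-\la h,Ah\ra\delta_0+w_h\nu\in\M,\qquad\text{and}\quad\|L_h\|\to0\ \text{ as }h\to0.
\end{equation}
Both assertions follow from the bound $|w_h(u)|\leqslant\min\{4,|h|^2|u|^2\}$. Taking exponentials gives
\begin{equation}\label{ident}
F^{(h)}*F^{(-h)}=F*F*\exp L_h,\quad h\in\R^d.
\end{equation}
If $F$ has an atom, then Lemma \ref{lm_key} applies with $D_h=\exp(-L_h)$.

2. We prove the other implications. Each of $(ii)$ and $(iii)$ excludes zeroes of $f$, so they are equivalent by Lemma \ref{lm_div} with $\varphi=1$ and $\chi=f$. Theorem \ref{th_Taylor} gives $(iii)\Leftrightarrow(iv)$. These statements imply $F\in\Q$ by \eqref{nu}. They also imply that $F$ has an atom, because the measures without atoms form a proper ideal of $\M$. Thus $(i)$--$(iv)$ are equivalent.

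Assume $(iv)$, and let a tilde denote reflection in the origin. The law $F*\widetilde F$ has the characteristic function $\exp\int(e^{i\la t,u\ra}-1)(\lambda+\widetilde\lambda)(du)$. Write $\lambda+\widetilde\lambda=\Lambda_+-\Lambda_-$ with finite positive measures $\Lambda_\pm$. Then $(v)$ holds if $G$ is the convolution of $\widetilde F$ with the compound Poisson law whose L\'evy measure is $\Lambda_-$. Conversely, a compound Poisson law is an exponential in $\M$, so $(v)$ implies $(iii)$.

Since invertibility is an open property, $(iii)$ implies $(vi)$. Conversely, assume $(vi)$. Then $F\in\Q$, and $f$ has no zeroes. Suppose that $F$ has no atom. Then the mean of $|f|^2$ over large cubes tends to zero, so there are points $t_0\ne0$ at which $r:=|f(t_0)|$ is arbitrarily small. Choose $a$ with $re^{i\la t_0,a\ra}=-f(t_0)$. The law $(F+r\delta_a)/(1+r)$ is within $2r$ of $F$, and its characteristic function vanishes at $t_0$. This contradicts $(vi)$.

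3. The uniqueness of $\gamma$ and $m$ follows from Lemma \ref{lm_index}. The integral in \eqref{repr} is then determined by continuity, and it determines $\lambda$.

Let $F(H)=1$. The measures concentrated on $H$ form a closed subalgebra $\M_H$. It contains $F^{-1}$: restricting the equality $F*F^{-1}=\delta_0$ to $H$, we find $F*(F^{-1}|_H)=\delta_0$. By \eqref{ident}, $\exp L_h\in\M_H$. For small $h$ we have $L_h=\log(\exp L_h)$ by \eqref{Lh}, and so $L_h\in\M_H$. The open sets $\{w_h\ne0\}$ with small $h$ cover $\R^d\setminus\{0\}$. Hence $\nu$ is concentrated on $H$.

Suppose that $m_\theta\ne0$ and $\R\theta\not\subset H$. A proper Borel subgroup of a line has Lebesgue measure zero, so \eqref{nu} yields $|\nu|(\R\theta\setminus H)=\infty$, which is impossible. Thus $\sigma^{\pm m}\in\M_H$ and, by \eqref{nu}, $\lambda\in\M_H$. Finally,
\[
\delta_\gamma=F*\sigma^{-m}*\exp\bigl(\lambda(\R^d)\delta_0-\lambda\bigr)\in\M_H,
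\]
i.e.\ $\gamma\in H$.\quad$\Box$

\section{Laws with a singular part}

Wiener and Pitt \cite{WP} discovered that a measure whose transform is separated from zero need not be invertible. Theorem \ref{th_Repr} lets us turn this phenomenon into a statement about $\Q$. Let $K$ be the symmetrized Cantor law, i.e.\ the law of
\[
\zeta:=\sum_{j=1}^\infty2(\e_j-\e_j')3^{-j},
\]
where all $\e_j,\e_j'$ are independent and take the values $0$ and $1$ with equal probabilities. It is continuous singular, and $\widehat K(t)=\prod_{j\geqslant1}\cos^2(3^{-j}t)\geqslant0$.

\begin{Theorem}\label{th_Cantor}
Let $F=p\delta_0+qK+(1-p-q)G$, where $p>0$, $q\geqslant0$, $p+q\leqslant1$, and $G$ is an absolutely continuous law on $\R$. Then $F\in\Q$ if and only if $q<p$ and $f$ has no zeroes.
\end{Theorem}

In particular, for every $p\in(0,1/2]$ the law $p\delta_0+(1-p)K$ satisfies $f\geqslant p$ but does not belong to $\Q$. On the other hand, a measure of norm at most $1$ is invertible if the infimum of the modulus of its transform exceeds $1/2$ (Ohrysko and Wasilewski \cite{OW}). So we know exactly what remains of Theorem \ref{th_AK} when discreteness is simply omitted.

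\begin{Remark}
Every law with $\inf_t|f(t)|>1/2$ admits representation \eqref{repr}. There is a law with $\inf_t|f(t)|\geqslant1/2$ that is not quasi-infinitely divisible.
\end{Remark}

The law $\frac12\delta_0+\frac12F_s\notin\Q$ in \cite[Example 3]{KhSing} is of a different nature, since it violates $(S)$. The proof below is an elementary version of the method of generalized characters, which goes back to \v Sre\u\i der \cite{Sreider}.\\

\noindent\textbf{Proof of Theorem \ref{th_Cantor}.} If $q<p$, then the singular part is dominated, and the claim is the result of \cite{KhSing} stated in the introduction. By Theorem \ref{th_Repr}, it remains to show that $F$ is not invertible when $q\geqslant p$.

Let $Z_k:=\exp\{2\pi i3^k\zeta\}$, $k\in\N$. These variables have the common mean
\[
c:=\prod_{j=1}^\infty\cos^2(2\pi3^{-j})\in(0,1).
\]
For $k<l$, the variable $Z_l$ depends only on $\e_j,\e_j'$ with $j>l$, whereas $Z_k$ is within $2\pi3^{k-l}$ of a function of $\e_j,\e_j'$ with $j\leqslant l$. Hence
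\begin{equation}\label{cov}
\bigl|\E(Z_k-c)\overline{(Z_l-c)}\bigr|\leqslant4\pi3^{k-l}.
\end{equation}
Define
\[
\Phi_n(x):=\frac1{n^2}\sum_{k=1}^{n^2}e^{2\pi i3^kx},\qquad\Phi(x):=\varlimsup_{n\to\infty}|\Phi_n(x)|\in[0,1],\quad x\in\R.
\]
By \eqref{cov}, $\E|\Phi_n(x+\zeta)-c\,\Phi_n(x)|^2=O(n^{-2})$. These bounds are summable, so for every $x\in\R$
\begin{equation}\label{eigen}
\Phi(x+\zeta)=c\,\Phi(x)\quad\text{almost surely}.
\end{equation}
Similarly, $\int_0^1|\Phi_n(x)|^2dx=n^{-2}$ shows that the periodic function $\Phi$ vanishes Lebesgue almost everywhere.

Let $q>p$. Put $z:=(\ln(p/q)+i\pi)/\ln c$, so that $\mathrm{Re}\,z>0$ and $c^z=-p/q$. Let $g:=\Phi^z$ where $\Phi>0$, and $g:=0$ elsewhere. Then $g$ is a bounded Borel function, $g(0)=1$, and $g=0$ almost everywhere. By \eqref{eigen},
\[
\int g(x+y)F(dy)=(p+qc^z)g(x)=0\quad\text{for every }x\in\R.
\]
If $F$ had an inverse, then integration of this equality with respect to $F^{-1}(dx)$ would give $g(0)=0$, a contradiction.

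This argument does not use the total mass of $F$. So for $q=p$ it shows that $F-\e\delta_0$ is not invertible for $0<\e<p$. The non-invertible measures form a closed set, and therefore $F$ is not invertible either.\quad$\Box$

\section{General criterion}

Now let $F$ be an arbitrary law on $\R^d$. If $F$ is continuous, then $(S^*)$ always fails. However, identity \eqref{ident} suggests comparing the functions
\[
g_h(t):=f(t+h)f(t-h),\quad h\in\R^d,
\]
with $g_0=f^2$. If $\xi$ and $\eta$ are independent with the law $F$, then
\[
T_{g_h}P(x)=\E\bigl[\cos\la h,\xi-\eta\ra\,P(x+\xi+\eta)\bigr].
\]
We consider the condition that \textit{there is $\mu_h>0$ such that}
$$
\mu_h\|T_{g_0}P\|_\infty\leqslant\|T_{g_h}P\|_\infty\leqslant\mu_h^{-1}\|T_{g_0}P\|_\infty\quad\text{\textit{for all $P$.}}\eqno{(S_h)}
$$
For $P(x)=e^{i\la t,x\ra}$ it shows that $f(t)\ne0$ implies $f(t+h)\ne0$. So if $(S_h)$ holds for all small $h$, then $f$ has no zeroes. In that case the distinguished logarithm $\Ln f=\ln|f|+i\,\Arg f$ is defined; it is continuous and vanishes at the origin.

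\begin{Theorem}\label{th_General}
Condition $(S_h)$ holds for all $h$ in a neighbourhood of the origin if and only if $f(t)e^{-iC(t)}$ has the form \eqref{LK} for some real cubic form $C$ (possibly zero). Moreover, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $F\in\Q$;
\item[$(ii)$] $(S_h)$ holds for all $h$ in a neighbourhood of the origin, and $\Arg f(t)=o(|t|^3)$ as $|t|\to\infty$;
\item[$(iii)$] for every $h$ in a neighbourhood of the origin there is $\kappa_h\in[0,1)$ such that
\[
\|T_{g_h}P-T_{g_0}P\|_\infty\leqslant\kappa_h\|T_{g_0}P\|_\infty\quad\text{for all }P.
\]
\end{itemize}
\end{Theorem}

Like $(S^*)$, these conditions involve all trigonometric polynomials, so they may be hard to check for a particular law. They cannot be replaced by the corresponding pointwise inequalities. Indeed, the law $\frac12\delta_0+\frac12K\notin\Q$ has $\Arg f=0$, $1/4\leqslant g_h/g_0\leqslant4$, and $g_h/g_0\to1$ uniformly as $h\to0$.

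The restriction on $\Arg f$ holds automatically for symmetric laws, but in general it is needed. To see this, let $0<\e\leqslant1$ and $r(t):=e^{-|t|}(e^{i\e t^3}-1)$, $t\in\R$. This function is twice continuously differentiable, and $\int(|r|+|r''|)\,dt=O(\e)$. So its inverse Fourier transform, which is real, is at most $O(\e)/(1+x^2)$ in modulus. For small $\e$ it is dominated by the Cauchy density. Hence $\exp\{-|t|+i\e t^3\}$ is a characteristic function. It satisfies $(S_h)$ for all $h$, but its law is not in $\Q$.

For some continuous laws the criterion reduces to the invertibility of a single measure.

\begin{Remark}
Let $F=G*R$, where $G\in\Q$ and $R\in\M$ has an atom. Then $F\in\Q$ if and only if $R$ is invertible.
\end{Remark}

Indeed, if $F\in\Q$, then $\widehat R=f/\widehat G$ has the form \eqref{LK}. So $R$ satisfies \eqref{ident}, and Lemma \ref{lm_key} applies. The converse follows from Theorem \ref{th_Taylor}, since $R$ is real and $R(\R^d)=1$. For example, let a law $F$ on $\R$ have a density of bounded variation with at least one jump. Taking the standard exponential law as $G$, we see that $F\in\Q$ if and only if the measure with the transform $(1-it)f(t)$ is invertible.\\

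\noindent\textbf{Proof of Theorem \ref{th_General}.} 1. Suppose that $fe^{-iC}$ has the form \eqref{LK}. We have $\Delta_h^2C(t)=\la\gamma_h,t\ra$ for some $\gamma_h\in\R^d$. So $g_h/g_0$ is the transform of the invertible measure $\delta_{\gamma_h}*\exp L_h$, with $L_h$ from \eqref{Lh}. Lemma \ref{lm_div} gives $(S_h)$ for all $h$. If $C=0$, then $\Ln f(t)=O(|t|^2)$ at infinity, and $\|\exp L_h-\delta_0\|\to0$ as $h\to0$. Thus $(i)$ implies $(ii)$ and $(iii)$.

2. Conversely, suppose that $(S_h)$ holds for $|h|<\rho$, and put $\psi:=\Ln f$. Note that $(iii)$ implies $(S_h)$ with $\mu_h=1-\kappa_h$. By Lemma \ref{lm_div}, both $g_h/g_0$ and $g_0/g_h$ are transforms of measures. So $\exp(\Delta_h^2\psi)=\widehat E_h$ for an invertible $E_h\in\M$. The identity
\[
\Delta_{2h}^2\psi(t)=\Delta_h^2\psi(t+h)+2\Delta_h^2\psi(t)+\Delta_h^2\psi(t-h)
\]
shows that $E_{2h}=E_h^{(h)}*E_h*E_h*E_h^{(-h)}$ for $|h|<\rho/2$. By Lemma \ref{lm_index}, $m(E_{2h})=4m(E_h)$. Hence $m(E_h)=4^nm(E_{h/2^n})$ for all $n\in\N$ and $|h|<\rho$. An integer that is divisible by every power of $4$ is zero, so $m(E_h)=0$.

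Theorem \ref{th_Taylor} now gives $E_h=\delta_{\gamma_h}*\exp L_h$ with some $\gamma_h\in\R^d$ and $L_h\in\M$. After adding an integer multiple of $2\pi i\delta_0$ to $L_h$, we have by continuity
\begin{equation}\label{second}
\Delta_h^2\psi(t)=i\la\gamma_h,t\ra+\widehat L_h(t),\quad t\in\R^d,\ |h|<\rho.
\end{equation}
Since $\psi(-t)=\overline{\psi(t)}$, the measures $L_h$ are real. Under $(iii)$, Lemma \ref{lm_div} gives $\|E_h-\delta_0\|<1$, so \eqref{second} holds with $\gamma_h=0$.

3. We recover the spectral measure from \eqref{second}. The operators $\Delta_h^2$ and $\Delta_k^2$ commute and annihilate affine functions. Therefore
\[
w_kL_h=w_hL_k,\quad|h|,|k|<\rho.
\]
So the measures $L_h/w_h$, defined on the open sets $\{w_h\ne0\}$, agree on the intersections of these sets. The sets cover $\R^d\setminus\{0\}$. Hence there is a real measure $\nu$, of finite variation on the compact subsets of $\R^d\setminus\{0\}$, such that
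\begin{equation}\label{glue}
L_h=L_h(\{0\})\delta_0+w_h\nu,\quad|h|<\rho.
\end{equation}

The measurable function $h\mapsto\int|w_h|\,d|\nu|$ is finite on the ball $\{|h|<\rho\}$. So it is bounded on some subset $V$ of this ball of positive Lebesgue measure. Consider $W(u):=\int_V|w_h(u)|\,dh$. This function is continuous, it is positive for $u\ne0$, and it has a positive limit at infinity by the Riemann--Lebesgue lemma. For $|u|\leqslant1/\rho$ it is at least $\frac12\int_V\la h,u\ra^2dh$, which is a positive definite quadratic form in $u$. Thus $W(u)\geqslant c\min\{1,|u|^2\}$ with some $c>0$. By Fubini's theorem, $\int\min\{1,|u|^2\}\,|\nu|(du)<\infty$.

4. Let $\psi_0$ be the integral in \eqref{LK} with this $\nu$, and let $\varphi:=\psi-\psi_0$. By \eqref{second} and \eqref{glue},
\begin{equation}\label{affine}
\Delta_h^2\varphi(t)=i\la\gamma_h,t\ra+L_h(\{0\}),\quad|h|<\rho.
\end{equation}
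Put $h=sv$, divide by $s^2$ and let $s\to0$. We find that, for every $v\in\R^d$, the distributional derivative $\partial_v^2\varphi$ is a limit of affine functions, and so it is affine. Hence all derivatives of order four vanish, and the continuous function $\varphi$ is a polynomial of degree at most three. Since $\varphi(0)=0$ and $\varphi(-t)=\overline{\varphi(t)}$, we have
\[
\varphi(t)=i\la b,t\ra-\tfrac12\la t,At\ra+iC(t)
\]
with real $b$, real symmetric $A$ and a real cubic form $C$. This proves the first assertion of the theorem.

Finally, $\Arg f(t)=C(t)+O(|t|^2)$ at infinity, so $(ii)$ forces $C=0$. Under $(iii)$ we have $\gamma_h=0$, and \eqref{affine} gives $6C(h)=\Delta_h^2C(h)=0$ for all small $h$. Again $C=0$. In both cases $F\in\Q$.\quad$\Box$

\section{Limit and compactness theorems}

Let $\QA$ be the class of laws described by Theorem \ref{th_Repr}. It is the interior of $\Q$ with respect to the variation distance, and so it is the natural setting for the results of \cite[Section 3]{AK} on convergence in variation. For $F,F_n\in\QA$ we denote the parameters in \eqref{repr} by $(\gamma,m,\lambda)$ and $(\gamma_n,m_n,\lambda_n)$; here each $m_n$ is an index.

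\begin{Theorem}\label{th_Conv}
Let $F\in\QA$, and let $F_n$, $n\in\N$, be arbitrary laws. Then $\|F_n-F\|\to0$ if and only if both of the following conditions hold:
\begin{itemize}
\item[$(i)$] $F_n\in\QA$, $\gamma_n=\gamma$ and $m_n=m$ for all large $n$;
\item[$(ii)$] $\|\lambda_n-\lambda\|\to0$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{th_Comp}
Let $F_n\in\QA$, $n\in\N$. Every subsequence of $(F_n)$ has a further subsequence that converges in variation to a law from $\QA$ if and only if the pairs $(\gamma_n,m_n)$ take finitely many values and the set $\{\lambda_n:n\in\N\}$ is relatively compact in variation.
\end{Theorem}

Once Theorem \ref{th_Repr} is known, the arguments of \cite{AK} carry over.\\

\noindent\textbf{Proof of Theorem \ref{th_Conv}.} \textit{Sufficiency}. For large $n$ we have $F_n=F*\exp D_n$, where
\[
D_n:=\lambda_n-\lambda-(\lambda_n-\lambda)(\R^d)\,\delta_0.
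\]
Hence $\|F_n-F\|\leqslant\exp\{2\|\lambda_n-\lambda\|\}-1\to0$.

\textit{Necessity}. Since $F$ is invertible, $\|F_n*F^{-1}-\delta_0\|\to0$. So for large $n$ the real measure $D_n:=\log(F_n*F^{-1})$ is defined, $D_n(\R^d)=0$, and $\|D_n\|\to0$. The equality $F_n=F*\exp D_n$ gives representation \eqref{repr} for $F_n$ with the parameters $\gamma$, $m$ and $\lambda+D_n|_{\R^d\setminus\{0\}}$.\quad$\Box$\\

\noindent\textbf{Proof of Theorem \ref{th_Comp}.} \textit{Necessity}. By Theorem \ref{th_Conv}, every subsequence has a further subsequence along which $(\gamma_n,m_n)$ is constant and $\lambda_n$ converges in norm. This gives both conditions.

\textit{Sufficiency}. From any subsequence we choose a further one along which $(\gamma_n,m_n)=(\gamma,m)$ is constant and $\lambda_n$ converges in norm to some $\lambda$. Along it, $F_n$ converges in norm to $\delta_\gamma*\sigma^m*\exp(\lambda-\lambda(\R^d)\delta_0)$. This measure is invertible, and it is a law as a limit of laws. So it belongs to $\QA$.\quad$\Box$

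\end{document}
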